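\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}
\def\ux{{\mathbf x}}\def\uy{{\mathbf y}}\def\uz{{\mathbf z}}\def\ua{{\mathbf a}}
\def\BL{{\boldsymbol\Lambda}}
\def\cK{{\mathcal K}}\def\cC{{\mathcal C}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Two-particle Anderson localisation\\ with a logarithmically decaying interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove exponential and dynamical localisation at all energies for two
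particles on $\Z^d$ in a strong IID potential, when the interaction at
distance $r$ is only $O((\ln r)^{-1/2-\epsilon})$. It is enough that the
local oscillation of the interaction decays at this rate. At distances below
$\exp|g|^\kappa$, where $g$ is the disorder, the interaction is arbitrary.
\end{abstract}

\section{The model and the results.\\ From Green's functions to localisation}

The subject of this paper is the decay which the interaction of two quantum
particles must have for a random potential to localise them. Let
$h=\Delta+gV$ act in $\ell_2(\Z^d)$, where $(\Delta\phi)(x)$ is the sum of
$\phi$ over the $2d$ nearest neighbours of $x$. The two-particle Hamiltonian is
\begin{equation}
H=h\otimes I+I\otimes h+U\qquad\text{in }\ell_2(\Z^d\times\Z^d).
\end{equation}
Here $U$ is multiplication by a nonrandom real function of $\ux=(x_1,x_2)$.
It need not be bounded, symmetric or translation invariant. We write
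$\|\cdot\|$ for the sup-norm on the lattice, and put
$d_S(\ux,\uy)=\min\{\|\ux-\uy\|,\|(x_2,x_1)-\uy\|\}$. Throughout,
\begin{equation}\label{V}
\text{\sl the $V(x)$, $x\in\Z^d$, are IID with a bounded, compactly supported density.}
\end{equation}

Under \eqref{V}, Chulaevsky and Suhov \cite[Theorem 1.1]{CS1} proved that for
bounded symmetric $U$ of finite range and large $|g|$, the spectrum of $H$ is
pure point and the eigenfunctions decay exponentially. Any finite number of
particles was treated in \cite{CS2,AW1,KN}. Interactions of infinite range
with exponential or fractional-exponential decay were admitted in
\cite{CS3,C1,C2}. For continuum models at low energy, Fauser and Warzel
\cite{FW} also allow decay as a sufficiently high inverse power.

We replace these assumptions by the following one. It involves an exponent
$A=A(d)$, fixed in \eqref{par}, and a number $R\ge16$.

\medskip\noindent
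{\bf (U.$R$)} {\sl If $r=\|x_1-x_2\|\ge R$ and $\|\uy-\ux\|\le(\ln r)^A$, then}
\begin{equation}\label{U}
|U(\uy)-U(\ux)|\le \frac{1}{(\ln r)^{1/2}\,(\ln\ln r)^{A}}\,.
\end{equation}

\begin{Thm}\label{main}
There is $\kappa=\kappa(d)>0$ with the following property. Given $m_+>0$,
there is $g^*$, depending only on $d$, $m_+$ and the law of $V(0)$, such that
if $|g|\ge g^*$ and $U$ satisfies {\bf (U.$R$)} with $R=\exp|g|^\kappa$, then:

{\rm(a)} almost surely $H$ has pure point spectrum, and its eigenfunctions obey
\[
|\Psi_j(\ux)|\le C_j(\omega)\,e^{-m_+\|\ux\|};
\]

{\rm(b)} for every $q>0$ there is $C_q$ such that for all $\ux,\uy$
\[
\E\sup_{|f|\le1}|\langle\delta_\ux,f(H)\delta_\uy\rangle|
\le C_q\,(1+d_S(\ux,\uy))^{-q},
\]
the supremum being over Borel functions.
\end{Thm}

Thus (a) and (b) hold for all large $|g|$ in each of the following cases,
where $r=\|x_1-x_2\|$.

$\bullet$ $U(\ux)=O((\ln r)^{-1/2-\epsilon})$ for some $\epsilon>0$. No
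regularity of $U$ is required.

$\bullet$ The discrete gradient of $U$ is $O((\ln r)^{-A-1})$. Examples are
$1/\ln\ln r$, $\sin(\ln r)$, $\ln r$, and $r^\gamma$ with $\gamma<1$.

$\bullet$ $U$ has a finite range $r_0\ge3$. In this case
$|g|\ge C(\ln r_0)^{1/\kappa}$ suffices, whatever the size and shape of $U$.

\medskip
The proof uses single-particle localisation in the following form. For a
finite set $Q\subset\Z^d$, let $h_Q$ be the restriction of $h$ to
$\ell_2(Q)$, with eigenvalues $e_i$ and real orthonormal eigenvectors $\chi_i$.

\medskip\noindent
{\bf (L)} {\sl There are $C_1,\mu>0$ such that for all rectangles $Q$ and $x,y\in Q$,}
\[
\E\sum\nolimits_i|\chi_i(x)\chi_i(y)|\le C_1e^{-\mu\|x-y\|}.
\]
For any prescribed $\mu$, this holds for all large $|g|$; see \cite{A94} and
\cite[Chapters 7, 10]{AW2}. The constant $C_1$ is independent of $g$, as one
sees by applying these results to $V+g^{-1}\Delta$. For $d=1$, property
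{\bf (L)} holds for every $g\ne0$ \cite{KS}. When $U$ is small, it is all we need.

\begin{Thm}\label{weak}
Let {\bf (L)} hold for a given $g\neq0$, and let $R\ge16$. There is
$\varepsilon>0$ such that {\rm(a)} and {\rm(b)} hold, with $m_+=\mu/16$, for
every $U$ satisfying {\bf (U.$R$)} and $\sup|U|\le\varepsilon$.
\end{Thm}

\noindent{\bf Remark.} One would like to assume only that $U\to0$. We neither
prove nor disprove that this is enough. The following heuristic argument,
which is not used below, suggests that for $d\ge3$ the exponent $1/2$ cannot
be lowered. Within distance $r$ there are regions of $D\asymp\ln r$ sites
where the potential is almost periodic. A particle in such a region is a bath
with level spacing $1/D$ for the other particle. By the golden rule, a
coupling of size $u$ can make the other particle mobile once $u^2\gg1/D$. If
this is so at all distances, the particles can carry each other in turn to
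ever larger rare regions. This resembles the instability described in
\cite{DH}; the scale $D^{-1/2}$ also occurs in the Wegner orbital model
\cite{PSSS}. We make no claim for three or more particles.

\medskip
We use the multi-scale analysis (MSA) of \cite{DK}, and separate boxes near
the diagonal from the others as in \cite{CS1}. The difficulty lies with the
latter. In them $U$ is far larger than the level spacing, so the Hamiltonian
cannot be replaced by a tensor sum. We show instead that one particle stays
localised when it is coupled with strength $u$ to an \emph{arbitrary}
$D$-level system, provided $u\sqrt D$ is small (Lemma \ref{bath}). We then
show that only about $\ln r$ positions of the other particle have to be
counted as such levels (Theorem \ref{far}).

An \emph{$L$-rectangle} is a lattice rectangle of diameter at most $2L$. An
\emph{$L$-box} is an $L$-rectangle $\BL=\Lambda_1\times\Lambda_2$ in
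$\Z^d\times\Z^d$. For any finite $\BL$, we denote by $H_\BL$ the restriction
of $H$, and put $G_\BL=(H_\BL-E)^{-1}$.

\begin{Def}\label{NS}
An $L$-box $\BL$ is $(E,L,m)$-non-singular {\rm(NS)} if $E\notin\spec H_\BL$ and
\begin{equation}\label{ns}
|G_\BL(\ux,\uy)|\le\exp\big(\sqrt L-m\|\ux-\uy\|\big)\quad\text{for all }\ux,\uy\in\BL.
\end{equation}
If not, it is $(E,L,m)$-singular {\rm(S)}.
\end{Def}

Both theorems will follow from a criterion which holds for every $U$.

\begin{Thm}\label{crit}
Let $m>0$ and $L_k=L_0^{\alpha^k}$, with integers $L_0,\alpha\ge2$. Suppose that
\[
\P\{\BL\text{ is }(E,L_k,m)\text{\rm-S}\}\le\varepsilon_k
\]
for all $E\in\R$ and all $L_k$-boxes, where $0<\varepsilon_k=O(L_k^{-q})$ for
every $q$. Then {\rm(a)} and {\rm(b)} hold with $m_+=m/8$.
\end{Thm}

We shall use two standard eigenvalue estimates.

\medskip\noindent
{\bf (W)} {\sl Let $M=M_0+g\sum_{z\in S}V(z)N_z$ be a Hermitian $n\times n$
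matrix, with $M_0$ nonrandom and $N_z\ge0$ nonrandom and diagonal. Suppose
that in each diagonal position some $N_z$ has an entry $\ge1$. Then
$\P\{\dist(E,\spec M)\le\eta\}\le Cn\eta/|g|$.}

\smallskip\noindent
{\bf (M)} {\sl The probability that $h_Q$ has two or more eigenvalues in an
interval $J$ is at most $C(|Q|\,|J|/|g|)^2$.}

\medskip\noindent
The first is Wegner's bound, obtained by spectral averaging of each diagonal
entry of the spectral projection; cf.\ \cite{KN}. The second is Minami's
bound \cite{Mi}.

\section{Proof of Theorem \ref{crit}}

Call a sequence \emph{negligible} if it is $O(L_k^{-q})$ for every $q$. We
first show that singular energies lie close to eigenvalues. This way of
passing from fixed to variable energy follows \cite{ETV,CS3}.

\begin{Lem}\label{poly}
Let $\BL$ be an $L$-box with $n$ points. Suppose that the set of $E$ for
which it is $(E,L,m)${\rm-S} has measure less than $\eta$. Then \eqref{ns}
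holds, with an extra factor $4$, whenever $\dist(E,\spec H_\BL)\ge8n^3\eta$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{poly}]
Write $G_\BL(\ux,\uy)=P/P_0$, where $P_0$ is the characteristic polynomial of
$H_\BL$ and $\deg P<n$. On $J=[E,E+4n^2\eta]$ we have
$|P_0|\le(1+\frac1{2n})^n|P_0(E)|\le2|P_0(E)|$. Let $Z=\max_J|P|$. Markov's
inequality for polynomials gives $|P'|\le2n^2Z/|J|=Z/(2\eta)$ on $J$. Each
point of $J$ is within $\eta$ of a non-singular point of $J$. Hence
$Z\le Z/2+2|P_0(E)|\exp(\sqrt L-m\|\ux-\uy\|)$.
\end{proof}

Let $\BL_k(\ux)$ be the cube of radius $L_k$ about $\ux$, and
$n=(2L_k+1)^{2d}$. By the Neumann series, this cube is NS if
$|E-U(\uz)|\ge2|g|\,\|V(0)\|_\infty+8de^m$ at all its points. So the expected
measure of its set of singular energies is $O(n\varepsilon_k)$. Outside an
event of negligible probability, Lemma \ref{poly} therefore applies with
$\eta=\sqrt{\varepsilon_k}$.

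Suppose $d_S(\ux,\uy)>2L_k$. Then one of $x_1,x_2,y_1,y_2$ is at distance
$>2L_k$ from both particles of the other configuration. Indeed, a bipartite
graph on $2+2$ vertices without isolated vertices has a perfect matching. Let
this point be $y_1$. Conditioning on $V$ outside the cube of radius $L_k$
about $y_1$ fixes the spectrum in $\BL_k(\ux)$, and {\bf (W)} still applies
to $\BL_k(\uy)$. So the two spectra are more than $16n^3\eta$ apart, except
with negligible probability. Combining this with Lemma \ref{poly} and the
resolvent identity, we obtain for large $k$:

\medskip\noindent
{\bf (DS)} {\sl Let $d_S(\ux,\uy)>2L_k$. Outside an event whose probability
is negligible uniformly in $\ux,\uy$, for each $E$ there is
$\uz\in\{\ux,\uy\}$ such that all solutions of $H\Psi=E\Psi$ obey}
\begin{equation}\label{sub}
|\Psi(\uz)|\le e^{-m(L_k+1)/2}\max_{\|\uz'-\uz\|\le L_k+1}|\Psi(\uz')|.
\end{equation}

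By the Borel--Cantelli lemma, almost surely this alternative holds for all
large $k$ and all pairs with $\|\ux\|\le L_k$ and
$4L_k\le\|\uy\|\le12L_{k+1}$. Let $\Psi$ be a polynomially bounded solution
with $\Psi(\ux)\ne0$. For large $k$, \eqref{sub} fails at $\ux$, so it holds
at all these $\uy$. If $8L_k\le\|\uy\|<8L_{k+1}$, we may iterate it
$\lfloor\|\uy\|/(2L_k+2)\rfloor\ge\|\uy\|/(3L_k+3)$ times. This gives
$|\Psi(\uy)|\le C\|\uy\|^Ce^{-m\|\uy\|/6}$. Spectrally almost every energy
has a nonzero polynomially bounded solution \cite[Chapter 7]{AW2}, and (a)
follows.

For (b), take $k$ with $2L_k<d_S(\ux,\uy)\le2L_{k+1}$ and an orthonormal
eigenbasis $\Psi_j$. The supremum in (b) is at most
$\sum_j|\Psi_j(\ux)\Psi_j(\uy)|\le1$. Outside the event in {\bf (DS)},
\eqref{sub} and the Cauchy--Schwarz inequality bound this sum by
$2(2L_k+3)^{2d}e^{-mL_k/2}$. This proves (b). \qed

\section{The MSA scheme. The initial step}

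From now on {\bf (L)} is assumed. For Theorem \ref{main} we take $\mu=16m_+$.
Constants $C$, and the meaning of `large', depend only on $d,\mu,C_1$, the
law of $V(0)$ and a lower bound for $|g|$. In particular they do not depend
on $U$ or $E$. The exponents are
\begin{equation}\label{par}
\begin{gathered}
\alpha=10(d+2),\qquad p=2\alpha d,\qquad b=30(p+4d+1),\\
A=4(b+\alpha d)+1,\qquad \kappa=1/(4\alpha d+2).
\end{gathered}
\end{equation}
For a large integer $L_0$, set
\begin{equation}
L_{k+1}=L_k^\alpha,\quad K_k=\lceil\ln L_k\,\ln\ln L_k\rceil,\quad
m_0=\tfrac58\mu,\quad m_{k+1}=m_k-L_k^{-1/4}.
\end{equation}
Then $m_k\ge\mu/2$. The property to be proved by induction is

\medskip\noindent
{\bf (S.$k$)} {\sl For all $E$ and all $L_k$-boxes $\BL$,
$\ \P\{\BL\text{ is }(E,L_k,m_k)\text{\rm-S}\}\le L_k^{-p}$.}

\begin{Thm}\label{init}
Property {\bf (S.$0$)} holds in each of the following cases:

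{\rm(i)} $|g|$ is large, $L_0=\lceil\exp|g|^\kappa\rceil$ and $U$ is arbitrary;

{\rm(ii)} $L_0$ is large and $\sup|U|$ is small enough, depending on $L_0$.
\end{Thm}

\begin{Thm}\label{ind}
Let $L_0$ be large, and assume {\bf (U.$L_0$)}. Then {\bf (S.$k$)} implies
{\bf (S.$k+1$)}, with the stronger bound $e^{-K_k/2}$ on the probability.
\end{Thm}

The sequence $e^{-K_k/2}$ is negligible. Hence Theorems \ref{init}, \ref{ind}
and \ref{crit} (with $m=\mu/2$) give Theorem \ref{main}. Taking $L_0\ge R$ in
(ii), they also give Theorem \ref{weak}.

We need some deterministic facts for vector-valued functions. Let $\Lambda$
be an $L$-rectangle in $\Z^\nu$, $\nu\in\{d,2d\}$, and let $\cK$ be a
finite-dimensional Hilbert space. In Definition \ref{reg} and Lemmas
\ref{local} and \ref{global}, $H_\Lambda$ is any operator on
$\ell_2(\Lambda;\cK)$ of the form $\Delta_\Lambda$ plus a Hermitian
matrix-valued potential. Definition \ref{NS} extends to it, with operator
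norms of the blocks $G(x,y)$. Put
$\Lambda(z,\ell)=\{z'\in\Lambda:\|z'-z\|\le\ell\}$. Given $m\in[\mu/2,\mu]$
and one of the $\nu$ coordinate functions $\pi$, put
\[
[\psi](z)=\max_{z'\in\Lambda}e^{-m|\pi(z)-\pi(z')|}\,|\psi(z')|.
\]

\begin{Def}\label{reg}
A point $z\in\Lambda$ is $(\pi,m)$-regular if for every $\psi$, with
$f=(H_\Lambda-E)\psi$,
\[
|\psi(z)|\le\tfrac12[\psi](z)+e^{L^{1/5}}[f](z).
\]
\end{Def}

\begin{Lem}\label{local}
Let $\ell\le L^{1/5}$ be a large integer, and let $\Lambda(z,\ell)$ be
$(E,\ell,m+\ell^{-1/4})${\rm-NS}. Then for every $\pi$ the point $z$ is
$(\pi,m)$-regular, and in fact
\begin{equation}\label{loc}
|\psi(z)|\le e^{-\ell^{3/4}/2}[\psi](z)+e^{2\sqrt\ell}[f](z).
\end{equation}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{local}]
If $z\in X\subset\Lambda$ and $E\notin\spec H_X$, then
\begin{equation}\label{gri}
\psi(z)=\sum_{a\in X}G_X(z,a)f(a)-\sum_{(a,a')}G_X(z,a)\psi(a'),
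\end{equation}
where $(a,a')$ runs over neighbours with $a\in X$, $a'\in\Lambda\setminus X$.
For $X=\Lambda(z,\ell)$ these pairs have $\|a-z\|=\ell$, so
$\|G_X(z,a)\|\le e^{\sqrt\ell-\ell^{3/4}+m}e^{-m\|z-a'\|}$. Each sum has at
most $C\ell^\nu$ terms.
\end{proof}

The next lemma treats the coordinates one at a time. It therefore tolerates
whole hyperplanes of irregular points.

\begin{Lem}\label{global}
Let $L$ be large and $\|G_\Lambda\|\le e^{L^{1/5}}$. Suppose that each
coordinate $\pi$ takes at most $L^{1/5}$ values on the set of points which
are not $(\pi,m)$-regular. Then $\Lambda$ is $(E,L,m)${\rm-NS}.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{global}]
Fix $\pi$, a point $y\in\Lambda$ and a unit vector $\xi\in\cK$. We may assume
$\pi(y)=0$. Let $\psi=G_\Lambda(\cdot,y)\xi$, and let $M(t)$ be the maximum
of $|\psi|$ on $\{\pi=t\}$ (zero if this set is empty). Let $T$ consist of
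$0$ and the exceptional values of $\pi$. Consider the point at which
$\max_{t'}e^{-m|t-t'|}M(t')$ is attained. Either it belongs to $T$, or
regularity applies there. Hence
\begin{equation}\label{mp}
M(t)\le\max\Big\{2e^{L^{1/5}-m|t|},\ \max_{t'\in T}e^{-m|t-t'|}M(t')\Big\}.
\end{equation}

Put $\lambda=\lceil L^{1/4}\rceil$ and $J=T+[-\lambda,\lambda]$. Let
$\phi(t)$ be the length of the part of the segment between $0$ and $t$ which
lies outside $J$. The function $\phi$ is $1$-Lipschitz and constant on
components of $J$, and $|t|-2\lambda|T|\le\phi(t)\le|t|$. Let
$Z=\max_{t\in T}e^{m\phi(t)}M(t)$ be attained in the component $[t_-,t_+]$ of
$J$. If $t$ is within $1$ of $t_-$ or $t_+$, and $t'\in T$, then
$|\phi(t)-\phi(t')|\le|t-t'|-(\lambda-1)$. For these $t$, \eqref{mp} gives
\[
e^{m\phi(t)}M(t)\le2e^{L^{1/5}}+Ze^{-m(\lambda-1)}.
\]
Apply $H_\Lambda-E$ to $\psi\one_{\{t_-\le\pi\le t_+\}}$. The result consists
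of boundary terms involving only these $t$, and possibly the source at $y$.
The source is present only when $\phi=0$ on $[t_-,t_+]$. Therefore
\[
Z\le e^{L^{1/5}}\Big(1+C|\Lambda|\big(2e^{L^{1/5}}+Ze^{-m(\lambda-1)}\big)\Big),
\]
whence $Z\le e^{3L^{1/5}}$. Now \eqref{mp} yields
$M(t)\le e^{3L^{1/5}-m\phi(t)}\le e^{\sqrt L-m|t|}$, because
$\lambda|T|=O(L^{9/20})$. As $\pi$ was arbitrary, the lemma follows.
\end{proof}

\begin{Lem}\label{count}
Let an event be attached to each $y$ in a finite set $Q\subset\Z^d$. Suppose
it has probability at most $\theta$ and is determined by $V$ within distance
$\ell$ of $y$. Then, for every integer $K\ge1$, the probability that more
than $K(4\ell+1)^d$ of the events occur is at most $(|Q|\theta)^K$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{count}]
Among that many sites, $K$ can be chosen with mutual distances $>2\ell$.
Their events are independent.
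\end{proof}

\begin{Lem}\label{any}
Let $K$ be a large integer, $L=K^\alpha$ and $|g|\ge K^{2\alpha d+1}$. For
every $U$, an $L$-box is $(E,L,\mu)${\rm-NS} with probability at least
$1-e^{-K}$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{any}]
Call $\uz\in\BL$ resonant if $|U(\uz)+gV(z_1)+gV(z_2)-E|<8de^\mu$. The
equation $(H_\BL-E)\psi=f$ shows that every other point is
$(\pi,\mu)$-regular. Suppose the resonant configurations together occupy more
than $2K$ sites of $\Z^d$. Then we can list $K$ of them so that each occupies
a site not occupied by the earlier ones. Integrating over the potential at
these sites in reverse order, a given list is resonant with probability at
most $(C/|g|)^K$. The sum over lists is at most $(C|\BL|/|g|)^K\le e^{-2K}$.
Outside this event, each coordinate takes at most $2K$ values on resonant
points. Apply {\bf (W)} and Lemma \ref{global}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{init}]
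(i) We have $K_0\le|g|^{2\kappa}$, so Lemma \ref{any} applies to each box
$\BL(\uz,K_0^\alpha)$. By Lemma \ref{local}, all points of $\BL$ are
$(\pi,m_0)$-regular except with probability $|\BL|e^{-K_0}$. By {\bf (W)} and
Lemma \ref{global}, $\BL$ is singular with probability at most
$C|\BL|(e^{-K_0}+e^{-L_0^{1/5}})\le L_0^{-p}$.

(ii) For $U=0$, expand $G_\BL$ in products of eigenvectors of
$h_{\Lambda_1}$ and $h_{\Lambda_2}$. By {\bf (L)}, Markov's inequality and
{\bf (W)}, with probability at least $1-L_0^{-p}$ we have
$\|G_\BL\|\le L_0^C$ and $|G_\BL(\ux,\uy)|\le L_0^Ce^{-\mu\|\ux-\uy\|}$ for
all $\ux,\uy$. On this event a sufficiently small $U$ changes $G_\BL$ by at
most $e^{-2\mu L_0}$ in norm.
\end{proof}

\section{Boxes far from the diagonal}

We begin with one particle coupled to a bath. Let $\cK$ have dimension $D$,
and let $B$ and $U_z$, $z\in Q$, be nonrandom Hermitian operators on $\cK$
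with $\|U_z\|\le u$. Nothing else is assumed about them. Consider
\begin{equation}\label{Hb}
H^{\rm b}_Q=h_Q\otimes I+I\otimes B+\bigoplus_{z\in Q}U_z
\qquad\text{on }\ell_2(Q;\cK).
\end{equation}
In the next two statements, NS refers to this operator. The first of them is
proved in Section 6.

\begin{Lem}\label{bath}
Let $\ell$ be a large integer, and suppose that
\begin{equation}\label{small}
\ln D\le\tfrac12\sqrt\ell,\qquad u\sqrt D\le\ell^{-b}.
\end{equation}
Then an $\ell$-rectangle $Q\subset\Z^d$ is $(E,\ell,\mu)${\rm-NS} with
probability at least $1-\ell^{-p}$.
\end{Lem}

\begin{Cor}\label{boost}
Under the same assumptions, an $\ell^\alpha$-rectangle $Q\subset\Z^d$ is
$(E,\ell^\alpha,\mu-\ell^{-1/4})${\rm-NS} with probability at least
$1-e^{-\ell}$.
\end{Cor}

\begin{proof}[Proof of Corollary \ref{boost}]
By Lemmas \ref{bath} and \ref{count}, $Q(z,\ell)$ is singular for at most
$\ell(4\ell+1)^d\le\ell^{\alpha/5}$ sites $z$, except with probability
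$(|Q|\ell^{-p})^\ell\le e^{-2\ell}$. By {\bf (W)}, the norm of the resolvent
exceeds $\exp\ell^{\alpha/5}$ with probability at most
$C|Q|D\exp(-\ell^{\alpha/5})\le e^{-2\ell}$. Apply Lemmas \ref{local} and
\ref{global}.
\end{proof}

\begin{Thm}\label{far}
Let $K$ be a large integer and $L=K^\alpha$. Let
$\BL=\Lambda_1\times\Lambda_2$ be an $L$-box with
$\Lambda_1\cap\Lambda_2=\emptyset$. Suppose that on $\BL$, for some constant $c$,
\[
|U-c|\le u:=K^{-1/2}(\ln K)^{-(A-1)}.
\]
Then $\BL$ is $(E,L,3\mu/4)${\rm-NS} with probability at least $1-e^{-K}$.
\end{Thm}

The whole of $\Lambda_1$ is too large to serve as a bath. We shall use only
the positions near which the first particle is likely to be poorly localised.
There are hardly more than $K$ of them.

\begin{proof}[Proof of Theorem \ref{far}]
Shifting $E$, we take $c=0$. Put
\begin{gather*}
\ell_0=\lceil(\ln K)^3\rceil,\qquad\ell=\ell_0^\alpha,\qquad D_0=K(4\ell+1)^d,\\
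m'=\mu-\ell_0^{-1/4},\qquad m=m'-\ell^{-1/4}\ge3\mu/4.
\end{gather*}
By \eqref{par}, condition \eqref{small} holds at scale $\ell_0$ for all
$D\le D_0$.

Let $\mathcal F$ be the $\sigma$-algebra generated by $V$ on $\Lambda_1$. Let
$S\subset\Lambda_1$ be an $\mathcal F$-measurable set with $|S|\le D_0$, and
let $Q\subset\Lambda_2$ be an $\ell$-rectangle. Given $\mathcal F$, the
operator $H_{S\times Q}$ has the form \eqref{Hb}, with $\cK=\ell_2(S)$,
$B=h_S$ and $U_z=U(\cdot,z)$. By Corollary \ref{boost}, with conditional
probability at least $1-e^{-\ell_0}$,
\begin{equation}\label{row}
|G_{S\times Q}(\ux,\uy)|\le\exp\big(\sqrt\ell-m'\|x_2-y_2\|\big)
\quad\text{for all }\ux,\uy\in S\times Q.
\end{equation}
The same holds with the particles interchanged. Call $\uz\in\BL$ \emph{bad}
if $\BL(\uz,\ell)$ is $(E,\ell,m')$-S. Applying both versions of \eqref{row}
to this box, we get $\P\{\uz\text{ is bad}\}\le2e^{-\ell_0}$.

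Define the $\mathcal F$-measurable set
\[
\cC=\big\{z_1\in\Lambda_1:\ \P\{(z_1,z_2)\text{ is bad for some }z_2\mid\mathcal F\}>e^{-\ell_0/2}\big\}.
\]
The event $z_1\in\cC$ is determined by $V$ within distance $\ell$ of $z_1$.
By Markov's inequality its probability is at most
$2|\Lambda_2|e^{-\ell_0/2}$. Since $e^{-\ell_0/2}$ is smaller than any power
of $1/K$, Lemma \ref{count} gives $|\cC|\le D_0$ except with probability
$e^{-2K}$.

Condition on $\mathcal F$, and suppose $|\cC|\le D_0$. Call
$z_2\in\Lambda_2$ \emph{exceptional} if, with $Q=\Lambda_2(z_2,\ell)$, either
\eqref{row} fails for $\cC\times Q$, or $(\Lambda_1\setminus\cC)\times Q$
contains a bad point. This event has conditional probability at most
$e^{-\ell_0}+|\Lambda_1|e^{-\ell_0/2}$. Given $\mathcal F$, it is determined
by $V$ on $\Lambda_2(z_2,2\ell)$. By Lemma \ref{count}, there are at most
$K(8\ell+1)^d\le L^{1/5}$ exceptional sites, except with probability $e^{-2K}$.

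Let $\pi$ be a coordinate of the second particle. We claim that $\uz$ is
$(\pi,m)$-regular whenever $z_2$ is not exceptional. If $z_1\notin\cC$, this
is Lemma \ref{local}. If $z_1\in\cC$, use \eqref{gri} with $X=\cC\times Q$.
The total number of terms is at most $(4d+1)|X|\le e^{\sqrt\ell}$, and they
are of three kinds.

$\bullet$ By \eqref{row}, a term containing $f$ is at most
$e^{\sqrt\ell}[f](\uz)$.

$\bullet$ If $a_2'\notin Q$, then $\|a_2-z_2\|=\ell$. By \eqref{row}, the
term is at most $e^{\sqrt\ell-\ell^{3/4}+m}[\psi](\uz)$.

$\bullet$ If $a_1'\notin\cC$, then $a_2'=a_2\in Q$, so $\ua'$ is not bad. By
\eqref{row}, and \eqref{loc} at the point $\ua'$, the term is at most
\[
e^{\sqrt\ell-m|\pi(\uz)-\pi(\ua')|}|\psi(\ua')|
\le e^{\sqrt\ell-\ell^{3/4}/2}[\psi](\uz)+e^{3\sqrt\ell}[f](\uz).
\]
Adding the terms proves the claim.

The coordinates of the first particle are treated symmetrically. By Lemma
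\ref{global} and {\bf (W)}, $\BL$ is $(E,L,m)$-NS except with probability
$4e^{-2K}+C|\BL|e^{-L^{1/5}}\le e^{-K}$.
\end{proof}

\section{Boxes near the diagonal. The inductive step}

\begin{proof}[Proof of Theorem \ref{ind}]
Let $\BL=\Lambda_1\times\Lambda_2$ be an $L_{k+1}$-box. We divide its points
into two classes.

(I) \emph{Points with $\|z_1-z_2\|\ge L_k$.} The box $\BL(\uz,K_k^\alpha)$
has disjoint projections, and $K_k^\alpha\le(\ln L_k)^A$. By
{\bf (U.$L_0$)}, on this box
\[
|U-U(\uz)|\le(\ln L_k)^{-1/2}(\ln\ln L_k)^{-A}\le K_k^{-1/2}(\ln K_k)^{-(A-1)}.
\]
By Theorem \ref{far} and Lemma \ref{local}, all these points are
$(\pi,m_{k+1})$-regular for every $\pi$, except with probability
$|\BL|e^{-K_k}$.

(II) \emph{Points with $\|z_1-z_2\|<L_k$.} Attach to $y\in\Lambda_1$ the
event that $\BL(\uz,L_k)$ is $(E,L_k,m_k)$-S for some such $\uz$ with
$z_1=y$. It is determined by $V$ within distance $2L_k$ of $y$. By
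{\bf (S.$k$)}, its probability is at most $\theta=(2L_k)^dL_k^{-p}$, and
$|\Lambda_1|\theta\le e^{-1}$. Use Lemma \ref{count} with $K=L_k$, and then
Lemma \ref{local}. Except with probability $e^{-L_k}$, the number of
irregular points of this class is at most
\[
L_k(8L_k+1)^d(2L_k)^d\le L_{k+1}^{1/5}.
\]

By Lemma \ref{global} and {\bf (W)}, the probability that $\BL$ is
$(E,L_{k+1},m_{k+1})$-S is at most
\[
|\BL|e^{-K_k}+e^{-L_k}+C|\BL|\exp\big(-L_{k+1}^{1/5}\big)\le e^{-K_k/2}\le L_{k+1}^{-p}.
\]
The last two inequalities hold because
$K_k/\ln L_{k+1}\ge\alpha^{-1}\ln\ln L_0$ is large.
\end{proof}

\section{Proof of Lemma \ref{bath}}

The coupling $u$ may be much larger than the level spacing of the bath, so we
cannot expand in the $U_z$. We group the eigenvectors of $h_Q$ by their
centres, and expand only in the part of the coupling which changes the centre.
Two different groups can be moved in energy in the same or in opposite
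directions by varying two values of the potential. This lets us average two
resolvents at once, and leads to the parameter $u^2D$. One-parameter spectral
averaging for nonlinear families is treated in \cite{CHM}, and the use of two
sites to control two levels appears in \cite{Kl}.

Put $n=|Q|$, $\Theta=\ell^{p+4d+1}$ and $v_z=gV(z)$. Then $n,\ell\le\Theta$
and $u\le u\sqrt D\le\Theta^{-30}$.

\medskip\noindent{\it Step 1: centres.}
Let $w_z$, $z\in Q$, be independent of each other and of $V$, and uniform on
$[1,2]$. Let $\Omega$ be the set of $(v,w)$ for which

\smallskip
(i) $|e_i-e_j|\ge1/\Theta$ for $i\ne j$;

(ii) $\sum_i|\chi_i(z)\chi_i(z')|\le\Theta e^{-\mu\|z-z'\|}$ for all $z,z'$;

(iii) each $i$ has a centre $x_i\in Q$ with
$w_{x_i}\chi_i(x_i)^2\ge w_z\chi_i(z)^2+1/\Theta$ for all $z\ne x_i$.

\smallskip\noindent
Cover $[-C|g|,C|g|]$ by overlapping intervals of length $2/\Theta$. By
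{\bf (M)}, (i) fails with probability at most $Cn^2/\Theta$. By {\bf (L)},
the same is true of (ii). A maximiser $x$ of $w_z\chi_i(z)^2$ has
$\chi_i(x)^2\ge1/(2n)$. For fixed $v$, $i$, a site $x$ with this property,
and $z\ne x$, integration over $w_x$ gives
$\P\{|w_x\chi_i(x)^2-w_z\chi_i(z)^2|<1/\Theta\}\le4n/\Theta$. Hence
\begin{equation}\label{Om}
\P(\Omega^{\rm c})\le Cn^4/\Theta\le C\ell^{-p-1}.
\end{equation}
On $\Omega$, property (ii) gives
\begin{equation}\label{sule}
|\chi_i(z)|\le\Theta^2e^{-\mu\|z-x_i\|}.
\end{equation}

In the basis $\chi_i$, the operator $H^{\rm b}_Q$ has the operator-valued entries
\[
(e_i+B)\delta_{ij}+U_{ij},\qquad U_{ij}=\sum\nolimits_z\chi_i(z)\chi_j(z)U_z.
\]
Group the indices into the sets $S_x=\{i:x_i=x\}$. Let $H_x$ be the diagonal
blocks and $T_{xy}$, $x\ne y$, the off-diagonal ones. Empty groups contribute
zero to the traces below. For $\eta>0$ put
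\[
R_x^\pm=(H_x-E\pm{\rm i}\eta)^{-1},\qquad
\rho_x(\eta)=\frac{\eta}{(H_x-E)^2+\eta^2}=\frac{\rm i}2(R_x^+-R_x^-).
\]

\noindent{\it Step 2: complex potentials.}
Fix $(v^0,w)\in\Omega$, with eigenvalues $e_i^0$, eigenvectors $\chi_i^0$ and
groups $S_x$. The matrix norm
$\|M\|_\mu=\sum_{z,z'}|M(z,z')|e^{\mu\|z-z'\|}$ is submultiplicative. By (i)
and (ii), the resolvent of $h_Q(v^0)$ has $\|\cdot\|_\mu\le2\Theta^4$ on the
circle of radius $1/(2\Theta)$ about $e_i^0$. Let $v$ be complex, with
$\max_z|v_z-v_z^0|<\Theta^{-10}$. By the Neumann series, the Riesz projection
$\Pi_i(v)$ for this circle is holomorphic, and
$\|\Pi_i(v)-\Pi_i(v^0)\|_\mu\le1/2$. So $e_i(v)$ and
\[
\chi_i(v)=\Pi_i(v)\chi_i^0\big/\big(\chi_i^0\cdot\Pi_i(v)\chi_i^0\big)^{1/2}
\]
are holomorphic. For real $v$ they are the eigenvalues and the real
normalised eigenvectors. Moreover,
\[
|\chi_i(z;v)|\le\min\big\{3,\ \Theta^3e^{-\mu\|z-x_i\|}\big\},\qquad
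\partial e_i/\partial v_z=\chi_i(z;v)^2.
\]
Keeping the groups fixed, we obtain holomorphic matrices $H_x(v)$ and
$T_{xy}(v)$, with
\begin{equation}\label{T}
\|T_{xy}(v)\|\le u\Theta^8e^{-\mu\|x-y\|},\qquad
\big\|(U_{ij}(v))_{i,j\in S_x}\big\|\le u\Theta^8 .
\end{equation}

Put $\tau=\Theta^{-12}$, and now let $\max_z|v_z-v_z^0|\le4\tau$. By Cauchy's
estimates, $\chi_i(z;v)^2=\chi_i^0(z)^2+O(\Theta^{-2})$, and the partial
derivatives of the second matrix in \eqref{T} are
$O(u\Theta^{18})=O(\Theta^{-2})$. In particular, all real $v$ in this
polydisc with $(v,w)\in\Omega$ have the same centres as $v^0$.

Fix $x\ne y$, and consider
\begin{equation}\label{st}
v=v^0+(s+t)w_x\delta_x+(s-t)w_y\delta_y,\qquad|s|,|t|\le\tau.
\end{equation}
Up to $O(\Theta^{-2})$, the $s$-derivatives of $H_x$ and $H_y$ are diagonal,
with entries $w_x\chi_i^0(x)^2+w_y\chi_i^0(y)^2$. Their $t$-derivatives are
diagonal to the same accuracy, with entries
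$w_x\chi_i^0(x)^2-w_y\chi_i^0(y)^2$. By (iii),
\[
\re\partial_sH_x,\quad\re\partial_sH_y,\quad\re\partial_tH_x,\quad
-\re\partial_tH_y\ \ge\ \frac1{2\Theta}.
\]
For real $s,t$ the blocks $H_x,H_y$ are Hermitian. Integrating in the
imaginary direction, we find
\begin{equation}\label{diss}
\begin{aligned}
\pm\im H_x,\ \pm\im H_y&\ge|\im s|/(2\Theta)&&\text{if $t$ is real and }\pm\im s\ge0,\\
\pm\im H_x,\ \mp\im H_y&\ge|\im t|/(2\Theta)&&\text{if $s$ is real and }\pm\im t\ge0.
\end{aligned}
\end{equation}

\noindent{\it Step 3: averaging.}
We claim that for all $\eta,\eta'>0$ and $x\ne y$,
\begin{align}
\E\big[\one_\Omega\Tr\rho_x(\eta)T_{xy}\rho_y(\eta')T_{yx}\big]
&\le\Theta^{44}u^2D\,e^{-2\mu\|x-y\|},\label{two}\\
\E\big[\one_\Omega\Tr\rho_x(\eta)\big]&\le\Theta^{15}D.\label{onee}
\end{align}
Let $\Phi(s,t)$ be the trace in \eqref{two}, for $v$ as in \eqref{st}. It is
nonnegative for real $s,t$. It is a combination, with coefficients $\pm1/4$,
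of the four functions
\[
\Phi^{\sigma\sigma'}=\Tr R_x^\sigma T_{xy}R_y^{\sigma'}T_{yx},\qquad\sigma,\sigma'\in\{+,-\},
\]
where $R_y^{\sigma'}$ is taken with $\eta'$. Integrate each of them over
$[-\tau,\tau]^2$ against the weight $(\tau^2-s^2)^2(\tau^2-t^2)^2$.

If $\sigma=\sigma'$, keep $t$ real and move the $s$-contour to the semicircle
$|s|=\tau$, $\sigma\im s\ge0$. By \eqref{diss}, both resolvents are
holomorphic in the half-disc and have norm at most $2\Theta/|\im s|$. On the
semicircle, $|\tau^2-s^2|=2\tau|\im s|$. If $\sigma\ne\sigma'$, keep $s$ real
and do the same with $t$. The traces are over a space of dimension at most
$nD$. By \eqref{T}, each integral is therefore at most
\[
C\tau^8\,\Theta^2\,nD\,u^2\Theta^{16}e^{-2\mu\|x-y\|}
\]
in modulus. The weight is at least $\tau^8/4$ for $|s|,|t|\le\tau/2$, so
\[
\iint_{|s|,|t|\le\tau/2}\Phi\,ds\,dt\le C\Theta^{19}u^2D\,e^{-2\mu\|x-y\|}.
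\]

Now fix $w$ and all $v_z$ with $z\ne x,y$. The pair $(v_x,v_y)$ has density
at most $Cg^{-2}$, and its range is covered by $Cg^2\tau^{-2}$ squares of
side $\tau/2$. In each square which meets $\Omega$, choose $v^0$ in $\Omega$.
The square then lies in the region $|s|,|t|\le\tau/2$ of \eqref{st}, and the
Jacobian is $2w_xw_y\le8$. Summing over the squares gives \eqref{two}.

For \eqref{onee}, take $v=v^0+sw_x\delta_x$ and the weight $\tau^2-s^2$. Since
$w_x\chi_i^0(x)^2\ge1/n$ for $i\in S_x$, we still have
$\re\partial_sH_x\ge1/(2\Theta)$. The same contour gives
$\int_{|s|\le\tau/2}\Tr\rho_x\,ds\le C\Theta^2D$. Summing over intervals costs
a factor $C/\tau$.

\medskip\noindent{\it Step 4: the resolvent.}
Put $\eta_0=\Theta^{-18}D^{-1}$. If $H_x$ has an eigenvalue within $\eta_0$
of $E$, then $\Tr\rho_x(\eta_0)\ge1/(2\eta_0)$. Let $\Omega'\subset\Omega$ be
the event that this happens for no $x$. By \eqref{onee},
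$\P(\Omega\setminus\Omega')\le2\Theta^{-2}$. On $\Omega'$, functional calculus gives
\[
|H_x-E|^{-1}\le I+3\sum_{j\ge0:\ 2^j\eta_0\le1}\rho_x(2^j\eta_0).
\]
By \eqref{small}, the sum has at most $\ell\le\Theta$ terms.

Let $Y$ be the block matrix with $Y_{xx}=0$ and
\[
Y_{xy}=|H_x-E|^{-1/2}\,T_{xy}\,|H_y-E|^{-1/2}.
\]
Then $\|Y_{xy}\|^2\le\Tr|H_x-E|^{-1}T_{xy}|H_y-E|^{-1}T_{yx}$. Insert the
preceding bound twice. Terms with two factors $\rho$ are estimated by
\eqref{two}, those with one by \eqref{T} and \eqref{onee}, and the remaining
one by \eqref{T}. This gives
\[
\E\big[\one_{\Omega'}\|Y_{xy}\|^2\big]\le\Theta^{48}u^2D\,e^{-2\mu\|x-y\|},
\]
and so
\[
\E\Big[\one_{\Omega'}\sum_{x,y}e^{\mu\|x-y\|}\|Y_{xy}\|\Big]
\le\Theta^{26}u\sqrt D\le\Theta^{-4}.
\]
Together with \eqref{Om}, this shows that with probability at least
$1-\ell^{-p}$ the event $\Omega'$ occurs and the last sum is at most $1/2$.

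On this event, with $H_\circ=\bigoplus_xH_x$, write
\[
H^{\rm b}_Q-E=|H_\circ-E|^{1/2}\big(\operatorname{sgn}(H_\circ-E)+Y\big)|H_\circ-E|^{1/2}.
\]
The Neumann series for the inverse of the middle factor converges. It shows
that the $(x,y)$ block of $(H^{\rm b}_Q-E)^{-1}$ has norm at most
$2\eta_0^{-1}e^{-\mu\|x-y\|}$. Returning to the site basis by means of
\eqref{sule}, and using \eqref{small}, we obtain
\[
\big\|(H^{\rm b}_Q-E)^{-1}(z,z')\big\|\le\Theta^{25}D\,e^{-\mu\|z-z'\|}
\le e^{\sqrt\ell-\mu\|z-z'\|}.
\]
This proves Lemma \ref{bath}, and with it Theorems \ref{main} and \ref{weak}. \qed

\end{document}
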